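\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dP}{\mathrm{P}}
\newcommand{\dQ}{\mathrm{Q}}
\newcommand{\tP}{\tilde{\mathrm{P}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ep}{\epsilon}
\newcommand{\Cepdel}{C_{\ep,\delta}}
\newcommand{\KL}[2]{D\big(#1\,\big\|\,#2\big)}
\newcommand{\CKL}[3]{D\big(#1\,\big\|\,#2\,\big|\,#3\big)}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Strong Converse for a Degraded Wiretap Channel via a Divergence Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
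We give a short proof of a theorem of Hayashi, Tyagi, and Watanabe: if the
probability of error and the leakage in variation distance sum to less than
one, no rate above $\max_{\dP_X}I(X\wedge Y\mid Z)$ is achievable over a wiretap
channel with public feedback. The strong converse for a degraded wiretap channel
follows. The proof changes the measure once and then applies one divergence
identity to two channels. It uses no hypothesis testing, no concentration
bound, and no minimax theorem.
\end{abstract}

\section{Introduction}
A transmitter wishes to convey a message over a memoryless channel
$W:\cX\to\cY\times\cZ$, whose first output goes to a receiver and whose second
output goes to an eavesdropper. The receiver may reply after every channel use,
but the eavesdropper hears the replies. Suppose that we tolerate decoding errors
with probability $\ep$ and a leakage of $\delta$ in variation distance. How
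large is the best rate $\Cepdel$?

For vanishing error and leakage, and without feedback, the answer is due to
Wyner \cite{Wyn75} for degraded channels and to Csisz\'ar and K\"orner
\cite{CK78} in general. Public feedback was studied in \cite{Leu76,Mau93,AC93}.
Partial strong converses for degraded channels appear in \cite{MW14,TB15}.
Hayashi, Tyagi, and Watanabe \cite{HTW14} showed that, with feedback and for
every $W$,
\[
\Cepdel\le\max_{\dP_X}I(X\wedge Y\mid Z)\quad\text{if }\ep+\delta<1.
\]
Their proof combines a reduction of hypothesis testing to secret key agreement
\cite{TW15}, an induction over the rounds of feedback, a Stein's lemma for
adaptive channel discrimination \cite{Hay09}, and a minimax exchange. For codes
without feedback, Yang, Schaefer, and Poor \cite{YSP16} shortened the first step
by means of an explicit test; the asymptotics of the testing problem must then
still be worked out. Also without feedback, Tyagi and Watanabe \cite{TW20}
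proved the strong converse for general wiretap channels, using expurgation, a
change of measure, and a variational formula for capacity. Cheng, Hirche, and
Tomamichel \cite{CHT26} recently treated quantum wiretap channels without
feedback by R\'enyi methods.

This paper proves the bound of \cite{HTW14} from the elementary properties of
divergence and the continuity of mutual information. We trim the distribution
of the protocol so that the message is always decoded and is hard to guess.
The trimmed distribution is close to the law of the code over $W$, and far from
its law over any channel $V(y,z|x)=V_2(z|x)V_1(y|z)$. A single identity turns
both facts into single-letter statements. Its application to $W$ does the work
of Stein's lemma. Moreover, the trimming does not depend on $V$, so $V$ can be
fitted to the trimmed distribution afterwards. This removes the minimax
exchange.

The ingredients have earlier sources. The channels $V_2V_1$, and the
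conditional independence they induce, come from \cite{HTW14}. Proving a strong
converse by restricting to good outcomes is the method of Gu and Effros
\cite{GE09} and of \cite{TW20}, which is the closest work to ours in technique;
see also \cite{HWS23}, where a limiting argument replaces the variational
formula. The trimming is the usual one for smooth min-entropy
(cf.~\cite{RW05}). Our identity is an instance of the Pythagorean relation for
divergence \cite{Csi75}, and comparison with a test channel is familiar from
\cite{DK79,CK82}. The contribution here is the way these are combined.

Section~\ref{s:main} states the result. Sections~\ref{s:channel} and
\ref{s:measure} each supply one lemma, and Section~\ref{s:proof} completes the
proof.

\section{Main result}\label{s:main}
Let $\cX,\cY,\cZ$ be finite; infinite alphabets are discussed in
Remark~\ref{r:infinite}. Logarithms are to base $2$, and conditional
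distributions given null events are chosen arbitrarily. The variation distance
is
\[
\|\dP-\dQ\|=\frac12\sum_u|\dP(u)-\dQ(u)|=\sum_u\big(\dP(u)-\dQ(u)\big)^+.
\]

The message $M$ is uniform on $\{1,\dots,N\}$. The transmitter and the receiver
have local randomness $U_x$ and $U_y$, with $M,U_x,U_y$ mutually independent.
The receiver first announces $F_0=\psi_0(U_y)$. At time $t=1,\dots,n$ the
transmitter sends
\[
X_t=\phi_t(M,U_x,F_0,\dots,F_{t-1}),
\]
and the channel draws $(Y_t,Z_t)$ from $W(\cdot,\cdot|X_t)$. If $t<n$, the
receiver then announces $F_t=\psi_t(Y^t,U_y)$.\footnote{We write sums over the
values of the feedback. For an uncountable feedback alphabet, read $b$ in
\eqref{e:product} as a density with respect to a measure dominating the
finitely many measures $b(\hat m,y^n,\cdot)$, and read these sums as
integrals.} The decoded message is $\hat M=d(Y^n,U_y)$, and the eavesdropper
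sees
\[
S=(Z^n,\bF),\qquad \bF=(F_0,\dots,F_{n-1}).
\]
These mappings form an $(N,n,\ep,\delta)$ {\it wiretap code} if
\[
\dP(M\ne\hat M)\le\ep,\qquad \|\dP_{MS}-\dP_M\times\dP_S\|\le\delta.
\]
We write $\Cepdel$ for the supremum of the rates $R\ge0$ for which
$(\lfloor2^{nR}\rfloor,n,\ep,\delta)$ wiretap codes exist for all large $n$.

\begin{theorem}[\cite{HTW14}]\label{t:main}
If $\ep,\delta\ge0$ and $\ep+\delta<1$, then
\[
\Cepdel\le\max_{\dP_X}I(X\wedge Y\mid Z),
\]
where $(X,Y,Z)$ has distribution $\dP_XW$.
\end{theorem}

For a degraded channel, $W(y,z|x)=W_1(y|x)W_2(z|y)$, this is a
{\it strong converse}.

\begin{corollary}[\cite{HTW14}]
If $W$ is degraded, $\ep,\delta>0$, and $\ep+\delta<1$, then
$\Cepdel=\max_{\dP_X}I(X\wedge Y\mid Z)$.
\end{corollary}

{\it Proof.} For every $\dP_X$, all rates below $I(X\wedge Y)-I(X\wedge Z)$ are
achievable without feedback, with error and leakage tending to zero
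\cite{Wyn75,Csi96,Hay06}. For degraded $W$ this difference is
$I(X\wedge Y\mid Z)$. Theorem~\ref{t:main} gives the converse. \qed

In the next three sections we fix a code. A realization of
$(M,\hat M,X^n,Y^n,Z^n,\bF)$ is denoted by
$\omega=(m,\hat m,x^n,y^n,z^n,\bff)$, and $s=(z^n,\bff)$.

\section{Change of channel}\label{s:channel}
The code can be run over any channel $V:\cX\to\cY\times\cZ$. Let $\dP^V$ be the
resulting distribution of $\omega$, and put $\dP=\dP^W$. Then
\begin{equation}\label{e:product}
\dP^V(\omega)=a(m,x^n,\bff)\,b(\hat m,y^n,\bff)\prod_{t=1}^nV(y_t,z_t|x_t),
\end{equation}
where $a$ and $b$ do not depend on $V$. Indeed, given $M=m$ and $(U_x,U_y)$, the
probability of $\omega$ is the product over $t$ if $\omega$ agrees with the
mappings of both terminals, and is zero otherwise. Now average over the
independent $U_x$ and $U_y$. Thus $Na$ is the probability that the encoders map
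$(m,U_x,\bff)$ to $x^n$, and $b$ is the probability that the receiver maps
$(y^n,U_y)$ to $(\bff,\hat m)$. This is the standard rectangle property of
protocols.

\begin{lemma}\label{l:identity}
Let $\tP\ll\dP$ be a distribution of $\omega$, and let
$\tau=\frac1n\sum_{t=1}^n\tP_{X_tY_tZ_t}$. There is a $\Delta\ge0$ such that,
for every channel $V$,
\begin{equation}\label{e:identity}
\KL{\tP}{\dP^V}=\Delta+n\,\CKL{\tau_{YZ|X}}{V}{\tau_X}.
\end{equation}
\end{lemma}

{\it Proof.} Let $T$ be the channel $\tau_{YZ|X}$. If $\tP(\omega)>0$, then $a$,
$b$, and all $T(y_t,z_t|x_t)$ are positive, so \eqref{e:product} gives
\[
\log\frac{\tP(\omega)}{\dP^V(\omega)}
=\log\frac{\tP(\omega)}{\dP^T(\omega)}
+\sum_{t=1}^n\log\frac{T(y_t,z_t|x_t)}{V(y_t,z_t|x_t)}.
\]
Taking expectations under $\tP$ yields \eqref{e:identity} with
$\Delta=\KL{\tP}{\dP^T}\ge0$. \qed

\section{Change of measure}\label{s:measure}
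We remove the decoding errors, at a cost of $\ep$ in probability, and cap the
eavesdropper's posterior at $1/N$, at a cost of $\delta$.

\begin{lemma}\label{l:trim}
For an $(N,n,\ep,\delta)$ wiretap code with $\alpha:=1-\ep-\delta>0$, there is a
distribution $\tP$ of $\omega$ such that
\begin{enumerate}
\item[(i)] $\tP(\omega)\le\dP(\omega)/\alpha$ for all $\omega$;
\item[(ii)] $\tP(M=\hat M)=1$;
\item[(iii)] $\tP_{MS}(m,s)\le\dP_S(s)/(\alpha N)$ for all $m,s$.
\end{enumerate}
\end{lemma}

{\it Proof.} On the support of $\dP$, put
\[
\mu(\omega)=\dP(\omega)\,\mathbf 1\{m=\hat m\}\,
\min\Big\{1,\frac1{N\dP_{M|S}(m|s)}\Big\}.
\]
The indicator removes mass at most $\ep$ from $\dP$. The minimum removes at most
\[
\sum_{m,s}\Big(\dP_{MS}(m,s)-\frac{\dP_S(s)}N\Big)^+\le\delta.
\]
Hence $\mu$ has total mass at least $\alpha$. Since $\mu\le\dP$ and
$\mu_{MS}(m,s)\le\dP_S(s)/N$, normalizing $\mu$ gives $\tP$. \qed

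\section{Proof of main result}\label{s:proof}
Theorem~\ref{t:main} is the limit of the following single-letter bound, valid at
each blocklength.

\begin{theorem}\label{t:finite}
For an $(N,n,\ep,\delta)$ wiretap code with $\alpha:=1-\ep-\delta>0$, there is a
distribution $\tau$ on $\cX\times\cY\times\cZ$ such that
\begin{align}
n\,\CKL{\tau_{YZ|X}}{W}{\tau_X}&\le\log\frac1\alpha,\label{e:close}\\
\log N&\le n\,I_\tau(X\wedge Y\mid Z)+2\log\frac1\alpha.\label{e:rate}
\end{align}
\end{theorem}

{\it Proof of Theorem~\ref{t:main}.} Let $R$ be achievable, and let
$\tau^{(n)}$ be given by Theorem~\ref{t:finite} at blocklength $n$. A
subsequence converges to some $\tau$. By \eqref{e:close} and Pinsker's
inequality, $\tau=\tau_XW$. By \eqref{e:rate} and continuity,
$R\le I_\tau(X\wedge Y\mid Z)$. \qed

Theorem~\ref{t:finite} rests on one further observation. It is a classical form
of the bound on secret key by the relative entropy of entanglement
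\cite{HHHO05}. Below, a tilde marks quantities computed under $\tP$.

\begin{lemma}\label{l:far}
Suppose that $\tP$ satisfies (ii) and (iii) for some $\alpha>0$. If
$V(y,z|x)=V_2(z|x)V_1(y|z)$, then
\[
\KL{\tP}{\dP^V}\ge\log(\alpha N).
\]
\end{lemma}

{\it Proof of Lemma~\ref{l:far}.} By \eqref{e:product}, $\dQ=\dP^V$ is a
function of $(m,x^n,s)$ times a function of $(\hat m,y^n,s)$. Summing over
$x^n$ and $y^n$ shows that $M$ and $\hat M$ are independent given $S$ under
$\dQ$. Data processing, the chain rule, and (ii) therefore give
\begin{align*}
\KL{\tP}{\dQ}&\ge\KL{\tP_{M\hat MS}}{\dQ_{MS}\dQ_{\hat M|S}}\\
&\ge\tilde I(M\wedge\hat M\mid S)=\tilde H(M\mid S).
\end{align*}
By (iii),
\[
\tilde H(M\mid S)\ge\tE\log\frac{\alpha N\,\tP_S(S)}{\dP_S(S)}
=\log(\alpha N)+\KL{\tP_S}{\dP_S},
\]
and the last term is nonnegative. \qed

{\it Proof of Theorem~\ref{t:finite}.} Take $\tP$ from Lemma~\ref{l:trim}, and
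$\tau$ and $\Delta$ from Lemma~\ref{l:identity}. For $V=W$, the identity
\eqref{e:identity} and (i) give
\[
\Delta+n\,\CKL{\tau_{YZ|X}}{W}{\tau_X}=\KL{\tP}{\dP}\le\log\frac1\alpha.
\]
Both terms on the left are nonnegative, so \eqref{e:close} holds and
$\Delta\le\log(1/\alpha)$. For $V(y,z|x)=\tau_{Z|X}(z|x)\,\tau_{Y|Z}(y|z)$, the
conditional divergence in \eqref{e:identity} equals $I_\tau(X\wedge Y\mid Z)$.
Hence, by Lemma~\ref{l:far},
\[
\log(\alpha N)\le\KL{\tP}{\dP^V}=\Delta+n\,I_\tau(X\wedge Y\mid Z),
\]
and \eqref{e:rate} follows. \qed

\medskip
The proof of Theorem~\ref{t:main} is complete. The two remarks below are not
used in it. They show that the same lemmas give the hypothesis testing bound of
\cite{HTW14} and the Gaussian case mentioned there.

\begin{remark}[The testing bound]
Fix $V=V_2V_1$ and $0<\eta<\alpha$. Let $A$ be the event
\[
\prod_tW(y_t,z_t|x_t)\le\eta^2N\prod_tV(y_t,z_t|x_t),
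\]
and let $p=\tP(A)$. If $p>0$, then $\tP(\cdot|A)$ satisfies (i)--(iii) with
$\alpha p$ in place of $\alpha$. In particular, it is at most
$\eta^2N\dP^V/(\alpha p)$ pointwise. Lemma~\ref{l:far} then gives
$\alpha pN\le\eta^2N/(\alpha p)$, that is, $\alpha p\le\eta$. Therefore
\[
\dP(A^c)\ge\alpha(1-p)\ge1-\ep-\delta-\eta,\quad
\dP^V(A^c)\le\frac1{\eta^2N}.
\]
So the code, followed by deciding for $W$ on $A^c$, is an active test of $W$
against $V$ with type I error at most $\ep+\delta+\eta$ and type II error at
most $1/(\eta^2N)$. This is \cite[Theorem 6]{HTW14}.
\end{remark}

\begin{remark}[Infinite alphabets]\label{r:infinite}
Consider the Gaussian channel $Y=X+G$, $Z=Y+G'$, with independent centered
noises and the constraint $\sum_tX_t^2\le n\Gamma$ almost surely. Let
$0<\sigma_Y^2<\sigma_Z^2$ be the variances of $Y-X$ and $Z-X$.
Lemma~\ref{l:trim} holds as written, with inequalities between measures.

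Lemma~\ref{l:far} also holds. To see the conditional independence, count the
noise of $V_2$ as randomness of the transmitter and the noise of $V_1$ as
randomness of the receiver. The two sides start out independent. Each of
$F_0,Z_1,F_1,\dots,Z_n$ is a function of one side's variables and of the
earlier items in this list, so conditioning on these items in turn preserves
independence.

Take $V_2$ to be the true channel from $X$ to $Z$, and $V_1$ the conditional law
of $Y$ given $Z$ when $X\sim\mathcal N(0,\Gamma)$. Put
$\ell_t=\log\frac{W(Y_t,Z_t|X_t)}{V(Y_t,Z_t|X_t)}$, so that
$\log(d\dP/d\dP^V)=\sum_t\ell_t$. By Lemma~\ref{l:far} and (i),
\[
\log N\le\tE\sum_t\ell_t+2\log\frac1\alpha.
\]
Each $\ell_t$ is a quadratic polynomial in $(X_t,G_t,G_t')$. Under $\dP$, given
$X_t$ and the past, its variance is thus at most $K(1+X_t^2)$ for a constant
$K$. Its conditional mean is $C+\kappa(X_t^2-\Gamma)$, where
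\begin{align*}
C&=\tfrac12\log(1+\Gamma/\sigma_Y^2)-\tfrac12\log(1+\Gamma/\sigma_Z^2),\\
\kappa&=\tfrac{\log e}2\big((\Gamma+\sigma_Y^2)^{-1}
-(\Gamma+\sigma_Z^2)^{-1}\big)\ge0.
\end{align*}
Hence $\sum_t\ell_t\le nC+L$, where $L$ is a sum of martingale differences with
$\bE L^2\le nK(1+\Gamma)$. By (i), $\tE L\le\bE|L|/\alpha=O(\sqrt n)$. Thus
$\log N\le nC+O(\sqrt n)$, and $C$ is the secrecy capacity \cite{LH78}.

Beyond finite alphabets some assumption on $W$ is necessary. Let $Z$ be
constant, and let the input $(k,j)$, with $k\ge1$ and $1\le j\le2^k$, be
delivered with probability $1/k$ and erased otherwise. Comparison with the
output law giving mass $1/2$ to the erasure and $2^{-2k-1}$ to $(k,j)$ shows
that $I(X\wedge Y\mid Z)\le3$ for all $\dP_X$. Yet repeating $(4n,M)$ for $n$
channel uses achieves rate $4$ with $\ep=e^{-1/4}$ and $\delta=0$.
\end{remark}

\end{document}
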